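\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\f}{\infty}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{An asymmetric version of Markov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

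\begin{abstract}
Given an irrational number $\xi$, let $k^+(\xi)$ and $k^-(\xi)$ be its Lagrange constants for approximation from the right and from the left. Segre (1945) and Robinson (1947) found asymmetric versions of Hurwitz's theorem. We take up the corresponding problem for Markov's theorem: for $t\in[\sqrt5,3)$, how small can $k^+(\xi)$ be if $k^-(\xi)\le t$ and $\xi$ is not one of Markov's quadratic irrationals? We attach an explicit algebraic number to each Markov triple, and show that the minimum is $3+\Delta(t)$, where $\Delta(t)$ is the largest of these numbers below $3-t$. It is attained by uncountably many $\xi$. This holds for all $t$ outside an explicit set which has density zero at $3$. With no exceptional set, the infimum is $3+(1+o(1))(3-t)$ as $t\to3$. The proof uses cutting sequences in the ideal triangulations associated with Markov triples, together with a concatenation of Christoffel words.
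\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an irrational number $\xi$ let
\[
k^+(\xi):=\limsup_{p/q\searrow\xi}\frac1{q^2|\xi-p/q|},\qquad
k^-(\xi):=\limsup_{p/q\nearrow\xi}\frac1{q^2|\xi-p/q|}.
\]
Then $k(\xi):=\max\{k^+(\xi),k^-(\xi)\}$ is the usual Lagrange constant, and Hurwitz's theorem says that $k(\xi)\ge\sqrt5$. A \emph{Markov triple} is a solution $T=(x,y,z)$ of
\[
x^2+y^2+z^2=3xyz
\]
in positive integers $x\le y\le z$, and its entries are the \emph{Markov numbers}. Put $L_m:=\sqrt{9-4/m^2}$.

\begin{theorem}[Markov \cite{Markov}; see \cite{Cassels,CF}]\label{th:Markov}
The values of $k$ below $3$ are the numbers $L_m$, where $m$ is a Markov number. They are taken only at quadratic irrationals. The value $3$ is taken at uncountably many points.
\end{theorem}

We call $\xi$ a \emph{Markov irrational} if $k(\xi)<3$. The study of the two constants $k^\pm$ separately began with the following extensions of Hurwitz's theorem.

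\begin{theorem}[Segre \cite{Segre}, Robinson \cite{Robinson}]\label{th:Segre}
Let $\xi$ be irrational.
\begin{enumerate}[{\rm(i)}]
\item For each $\tau\ge1$ we have $k_\tau(\xi):=\max\{k^+(\xi),\tau k^-(\xi)\}\ge\sqrt{\tau^2+4\tau}$.
\item If $k^-(\xi)<\sqrt5$, then $k^+(\xi)\ge1+\sqrt5$.
\end{enumerate}
\end{theorem}

Segre's inequality was refined by LeVeque \cite{LeVeque} and Tornheim \cite{Tornheim}, among others; see \cite{KS} for later work. Lindgren \cite{Lindgren} found gaps in the spectrum of a single one-sided constant.

It is natural to ask what Markov's theorem becomes in this setting. That is, for which $(s,t)$ is the set
\[
E(s,t):=\{\xi: k^+(\xi)\le s,\ k^-(\xi)\le t\}
\]
uncountable, and what are its elements when it is not? We are not aware of an earlier extension of Markov's chain of this kind. The set is uncountable if $s,t\ge3$, so by the symmetry $\xi\mapsto-\xi$ we may take $t<3$. We consider the range $\sqrt5\le t<3$, in which Markov irrationals occur, and put
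\[
\sigma(t):=\inf\{s: E(s,t)\text{ is uncountable}\}.
\]

Let $\cM$ be the set of Markov triples other than $(1,1,1)$. For $T=(x,y,z)\in\cM$ define
\begin{equation}\label{eq:delta}
\de_T:=\frac{L_x+L_y}2-\frac z{xy},\qquad \ka_T:=\frac1{3x^2L_x}+\frac1{3y^2L_y}.
\end{equation}
The numbers $\de_T$ are positive and tend to $0$ (Lemma \ref{lem:delta}), so we can set
\[
\Delta(t):=\max\{\de_T: T\in\cM,\ \de_T<3-t\}.
\]

\begin{definition}\label{def:regular}
A number $t\in[\sqrt5,3)$ is \emph{regular} if
\begin{enumerate}[{\rm(a)}]
\item $(1+\ka_T)\de_T\le3-t$ for some $T\in\cM$ with $\de_T=\Delta(t)$; and
\item $\de_T\le3\Delta(t)$ for every $T=(x,y,z)\in\cM$ with $L_z>t$.
\end{enumerate}
\end{definition}

Our first main result solves the problem for regular $t$.

\begin{theorem}\label{main:exact}
\begin{enumerate}[{\rm(i)}]
\item Let $t$ be regular. If $k^-(\xi)\le t$ and $k^+(\xi)<3+\Delta(t)$, then $\xi$ is a Markov irrational and $k^+(\xi)=k^-(\xi)$.
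\item Let $t$ be regular. Then uncountably many $\xi$ satisfy $k^-(\xi)\le t$ and $k^+(\xi)=3+\Delta(t)$. Hence
\[
\sigma(t)=3+\Delta(t).
\]
Furthermore, $\dim_HE(s',t')>0$ whenever $s'>\sigma(t)$ and $t'>t$.
\item The set of $t\in(3-\ep,3)$ which are not regular has Lebesgue measure $o(\ep)$ as $\ep\to0$.
\end{enumerate}
\end{theorem}

The first values of $3+\de_T$ are
\[
1+\sqrt5,\qquad \tfrac{1+\sqrt5}2+\sqrt2=3.03224\ldots,\qquad 3.00464\ldots,\qquad 3.00082\ldots.
\]
Thus Robinson's constant is the first member of a chain indexed by the Markov triples, as Hurwitz's constant is the first of the numbers $L_m$. These four values already give $\sigma$ on four fifths of the interval $[\sqrt5,3)$; see Example \ref{ex:first}.

Our second main result has no exceptional set. It says that, to first order near $(3,3)$, the threshold in Markov's theorem applies to the arithmetic mean of $k^+$ and $k^-$.

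\begin{theorem}\label{main:asymptotic}
\begin{enumerate}[{\rm(i)}]
\item The set $E(3+\ep,3-\ep)$ is uncountable for every $\ep\in(0,3-\sqrt5\,]$.
\item Let $0<c<1$. For all sufficiently small $\ep>0$, the set $E(3+c\ep,3-\ep)$ consists of Markov irrationals.
\end{enumerate}
In particular, $(\sigma(t)-3)/(3-t)\to1$ as $t\nearrow3$.
\end{theorem}

To express these results in terms of Segre's parameter, let $\mu(\tau)$ be the infimum of all $s$ for which $\{\xi:k_\tau(\xi)\le s\}$ is uncountable. By Theorem \ref{th:Markov} we have $\mu(1)=3$.

\begin{corollary}\label{main:tau}
As $\tau\searrow1$ we have $\mu(\tau)=3+\frac32(\tau-1)+o(\tau-1)$. If $t$ is regular and $\tau=(3+\Delta(t))/t$, then $\mu(\tau)=3+\Delta(t)$, and the values of $k_\tau$ below $\mu(\tau)$ are the finitely many numbers $\tau L_m$ with $m$ a Markov number and $L_m<t$.
\end{corollary}

\begin{remark}
We do not determine the exact value of $\sigma(t)$ when $t$ is not regular. Some restriction on $t$ is needed in Theorem \ref{main:exact} (i), as the end of Example \ref{ex:first} shows. For arbitrary $t$, explicit bounds are given by Propositions \ref{prop:rigid} and \ref{prop:construct}.
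\end{remark}

The paper is arranged as follows. In Section \ref{sec:prelim} we recall the ideal triangulations attached to Markov triples and estimate $\de_T$. In Section \ref{sec:cutting} we show that a single triple can force every element of $E(s,t)$ to be a Markov irrational. In Section \ref{sec:construction} we construct uncountable subsets of $E(s,t)$. Section \ref{sec:distribution} concerns the spacing of the numbers $\de_T$. The main results are deduced in Section \ref{sec:proofs}, which closes with a numerical example.

\section{Preliminaries}\label{sec:prelim}

The \emph{children} of a Markov triple $(x,y,z)$ are $(x,z,3xz-y)$ and $(y,z,3yz-x)$. Every element of $\cM$ is $(1,1,2)$ or one of its descendants (cf.~\cite{Cassels}). Put $r_m:=(3-L_m)/2$. Then $r_m$ and $3-r_m$ are the two roots of
\begin{equation}\label{eq:r}
v(3-v)=1/m^2.
\end{equation}

\begin{lemma}\label{lem:delta}
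Let $T=(x,y,z)\in\cM$.
\begin{enumerate}[{\rm(i)}]
\item We have $\frac2{3z^2}\le\de_T\le\frac1{z^2}\le\frac32(3-L_z)$ and $\ka_T<\frac1{3x^2}$. Moreover, $z^2\de_T\to\frac23$ as $x\to\f$.
\item If $T',T''$ are the children of $T$, then $\de_T=\de_{T'}+\de_{T''}+3-L_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Markov equation can be written as
\begin{equation}\label{eq:sum3}
\frac x{yz}+\frac y{xz}+\frac z{xy}=3.
\end{equation}
Together with \eqref{eq:delta} this gives (ii), and also
\[
\de_T=\Big(\frac y{xz}-r_x\Big)+\Big(\frac x{yz}-r_y\Big).
\]
The number $v=y/(xz)\le1$ satisfies $v(3-v)=x^{-2}+z^{-2}$, so $v=\frac12\big(3-\sqrt{L_x^2-4/z^2}\big)$. The same holds with $x$ and $y$ exchanged. Therefore
\[
\de_T=\frac2{z^2}\left(\frac1{L_x+\sqrt{L_x^2-4/z^2}}+\frac1{L_y+\sqrt{L_y^2-4/z^2}}\right).
\]
Both denominators lie between $4$ and $6$, and tend to $6$ as $x\to\f$. Since $3-L_z=4/(z^2(3+L_z))\ge 2/(3z^2)$ and $\ka_T\le2/(3\sqrt5\,x^2)$, this proves (i).
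\end{proof}

We work in the upper half plane, and call the points of $\Q\cup\{\f\}$ \emph{cusps}. Let $G$ be a geodesic with real endpoints $\alpha,\beta$. For a cusp $p/q\ne\alpha,\beta$ in lowest terms we put
\[
h_G(p/q):=\frac{|\alpha-\beta|}{|q\alpha-p|\,|q\beta-p|}.
\]
For the vertical geodesic ending at $\beta$ we take the limit $h_G(p/q):=1/(q^2|\beta-p/q|)$. Then $h_{gG}(gc)=h_G(c)$ for all $g\in\mathrm{PSL}_2(\Z)$. If $p/q$ lies between two real endpoints, at distances $u$ and $w$ from them, then
\begin{equation}\label{eq:heights}
h_G(\f)=u+w,\qquad h_G(p/q)=\frac1{q^2}\Big(\frac1u+\frac1w\Big).
\end{equation}

Next we recall the geometric description of Markov triples, which goes back to Cohn \cite{Cohn}; see \cite{Series,Springborn}. Let $\Gamma\subset\mathrm{PSL}_2(\Z)$ be generated by the three involutions which reverse the sides of the ideal triangle $(0,1,\f)$. This group is transitive on the cusps, and the stabilizer of $\f$ is generated by $v\mapsto v+3$. The Farey tessellation has the following properties.
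\begin{itemize}
\item It is locally finite, $\Gamma$ acts simply transitively on its triangles, and each edge is reversed by an involution in $\Gamma$.
\item Its edges form three $\Gamma$-orbits, called \emph{classes}. Every triangle has one side of each class, always in the same cyclic order.
\end{itemize}
An edge is a diagonal of the quadrilateral formed by the two adjacent triangles. To \emph{flip} a class is to replace each of its edges by the other diagonal. The involution of an edge is a half-turn of its quadrilateral, so the two properties persist after a flip. A \emph{Markov tessellation} is one obtained from the Farey tessellation by finitely many flips.

The \emph{weight} of an edge $(p/q,p'/q')$ is $|pq'-p'q|$, and it depends only on the class. We write $\sX,\sY,\sZ$ for the classes and $x,y,z$ for their weights, in any order unless one is specified. The classes of the vertical edges repeat cyclically, and translation by $3$ moves each vertical edge to the next one of its class. The feet of neighbouring vertical edges of classes $\sX$ and $\sY$ have denominators $x$ and $y$, so they are at distance $z/(xy)$. Hence the weights satisfy \eqref{eq:sum3}, and flipping $\sZ$ replaces $z$ by $3xy-z$. In particular, every Markov triple is the triple of weights of a Markov tessellation.

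A directed geodesic crosses a succession of edges, whose classes form its \emph{cutting sequence}. Consecutive letters of this sequence are distinct. Two consecutive edges share a vertex, which we call the \emph{pivot} of that step.

\begin{lemma}\label{lem:strip}
Suppose that a directed geodesic reads the word $\sX(\sY\sZ)^j\sX$ with $j\ge1$, and that the pivot of the first step is $\f$. Then its forward endpoint is at distance greater than $3-r_x$ from the foot of the first edge.
\end{lemma}

\begin{proof}
After a real translation, and a reflection if necessary, the first edge is $e=(0,\f)$ and the geodesic crosses it from left to right. The involution of the edge $(3,\f)$ is $v\mapsto3-1/(x^2(v-3))$. Applying it after the translation by $3$ gives the element
\[
g(v)=3-\frac1{x^2v}
\]
of $\Gamma$. Let $D$ be the triangle to the right of $e$. Then $gD$ is the triangle to the left of $(3,\f)$, which is reached from $D$ by crossing $\sY$ and then $\sZ$. So $(\sY\sZ)^j$ leads from $D$ to $g^jD$, and the last edge crossed is $g^je$. Now $g(0)=\f$, and by \eqref{eq:r} the arc $(3-r_x,\f]$ is mapped into itself by $g$. Thus both endpoints of $g^je$ lie in this arc. The backward endpoint of the geodesic is negative, so the forward endpoint lies in this arc as well.
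\end{proof}

\section{Cutting sequences of the points of $E(s,t)$}\label{sec:cutting}

The purpose of this section is to prove the following result.

\begin{proposition}\label{prop:rigid}
Let $T\in\cM$, and suppose that
\begin{equation}\label{eq:barrier}
3\le s<3+\de_T,\qquad 3-t>\de_T+\ka_T(s-3).
\end{equation}
Then every $\xi\in E(s,t)$ satisfies $k^+(\xi)=k^-(\xi)$, and hence is a Markov irrational.
\end{proposition}

Fix $\xi\in E(s,t)$, and let $G$ be the geodesic from $\f$ to $\xi$. Call a rational number a \emph{right} or \emph{left} cusp according as it is larger or smaller than $\xi$. We may increase $s$ and $t$ slightly without violating \eqref{eq:barrier}. Then every cusp $c$ sufficiently close to $\xi$ satisfies
\begin{equation}\label{eq:good}
h_G(c)\le s\ \text{ if $c$ is a right cusp},\qquad h_G(c)\le t\ \text{ if $c$ is a left cusp}.
\end{equation}
Note also that \eqref{eq:barrier} implies
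\begin{equation}\label{eq:mean}
0\le s-3<3-t.
\end{equation}

Consider any Markov tessellation. Each edge crossed by $G$ joins a left cusp to a right cusp. By local finiteness these edges shrink to $\xi$, so their endpoints eventually satisfy \eqref{eq:good}. We call a step of the cutting sequence left or right according to its pivot. All triangles carry the same cyclic order of classes. Hence the steps $\sX\sY,\sY\sZ,\sZ\sX$ are all of one kind, and the steps $\sY\sX,\sZ\sY,\sX\sZ$ are all of the other kind.

The first lemma is an asymmetric form of a two-point estimate in Cassels' proof of Markov's theorem \cite[Chapter II]{Cassels}.

\begin{lemma}\label{lem:corner}
Take a Markov tessellation whose weights form the triple $T'=(x,y,z)\in\cM$. If left steps between the classes $\sX$ and $\sY$ occur infinitely often, then
\[
3-t\le\de_{T'}+\ka_{T'}(s-3).
\]
\end{lemma}

\begin{proof}
Choose such a step so late that \eqref{eq:good} holds at the three vertices, and move its pivot to $\f$ by an element of $\Gamma$. The feet of the two edges come from right cusps. They are at distance $z/(xy)$, and lie between the endpoints of the geodesic. Let $u$ be the distance from the foot of class $\sX$ to the endpoint on its side, and define $w$ in the same way for $\sY$. By \eqref{eq:heights} and \eqref{eq:good},
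\[
\ell:=\frac z{xy}+u+w\le t<3,\qquad
sx^2\ge\frac1u+\frac1{\ell-u}\ge\frac3{u(3-u)}.
\]
If $u<r_x$, it follows from \eqref{eq:r} that
\[
(r_x-u)L_x\le(r_x-u)(3-r_x-u)=\frac1{x^2}-u(3-u)\le\frac{s-3}{3x^2}.
\]
So $r_x-u\le(s-3)/(3x^2L_x)$ in all cases, and likewise for $r_y-w$. Hence
\[
3-t\le3-\ell=\de_{T'}+(r_x-u)+(r_y-w)\le\de_{T'}+\ka_{T'}(s-3).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:return}
For any Markov tessellation and any labelling of its classes, words $\sX(\sY\sZ)^j\sX$ with $j\ge1$ whose first step is a left step occur at only finitely many places in the cutting sequence of $G$.
\end{lemma}

\begin{proof}
Otherwise take a late occurrence, and move the first pivot to $\f$. Let $u$ and $w$ be the distances from the foot of the first edge to the backward and forward endpoints. Lemma \ref{lem:strip} gives $w>3-r_x$. Since $u+w\le t<3$, we get $u<r_x$. By \eqref{eq:r} we have $v+1/(x^2v)>3$ for all positive $v\notin[r_x,3-r_x]$. So \eqref{eq:heights} and \eqref{eq:good} yield
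\[
t+s\ge u+w+\frac1{x^2}\Big(\frac1u+\frac1w\Big)>6,
\]
contrary to \eqref{eq:mean}.
\end{proof}

We say that a class is \emph{dominant} if, from some point on, it is every second letter of the cutting sequence of $G$.

\begin{lemma}\label{lem:dominant}
In a Markov tessellation with weights $T=(x,y,z)$, the class $\sZ$ is dominant.
\end{lemma}

\begin{proof}
The argument is symmetric in $x$ and $y$, so assume that $\sY\sX$ is a left step. By Lemma \ref{lem:corner} and \eqref{eq:barrier} it occurs only finitely often. Suppose that the right step $\sX\sY$ occurs infinitely often. Take a late occurrence and move its pivot to $\f$. Since $\sY\sX$ no longer occurs, reading forward from this $\sX$ we see a word $\sX(\sY\sZ)^j\sX$, and reading backward from this $\sY$ we see a word $\sY(\sX\sZ)^i\sY$, with $i,j\ge1$. Applying Lemma \ref{lem:strip} in both directions, we obtain
\[
s>(3-r_x)+(3-r_y)-\frac z{xy}=3+\de_T.
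\]
This contradicts \eqref{eq:barrier}. So $\sX$ and $\sY$ are eventually never adjacent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
We first show that in some Markov tessellation the cutting sequence of $G$ eventually alternates between two classes. Suppose not. Then in every Markov tessellation all three classes occur infinitely often.

Take a tessellation with a dominant class $\sZ$, and flip $\sZ$ to a new class $\sZ'$. Each quadrilateral has sides $\sX,\sY,\sX,\sY$ in this order. A geodesic joining opposite sides crosses both diagonals, and one joining adjacent sides crosses exactly one. So the tail of the new cutting sequence arises by deleting every $\sZ$, and then inserting $\sZ'$ in the middle of each pair $\sX\sX$ or $\sY\sY$. In particular,
\begin{equation}\label{eq:both}
\text{both $\sX\sY$ and $\sY\sX$ occur infinitely often in the new cutting sequence.}
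\end{equation}
If both pairs $\sX\sX$ and $\sY\sY$ arose infinitely often, the new sequence would contain infinitely many words of each of the forms $\sZ'(\sX\sY)^j\sZ'$ and $\sZ'(\sY\sX)^j\sZ'$, $j\ge1$. One of these forms begins with a left step, contrary to Lemma \ref{lem:return}. Therefore $\sX$ or $\sY$ is dominant in the new tessellation.

Starting from Lemma \ref{lem:dominant}, we thus get an infinite sequence of flips, none of which is applied to the class just created. They cannot all decrease a weight. If a flip replaces $z$ by $z'=3xy-z\ge z$, then $z'\ge3xy/2$ is the strictly largest weight, and the next flip creates a weight larger than $z'$. So eventually the new weight is always the largest one, and it tends to infinity. By \eqref{eq:both} and Lemmas \ref{lem:corner} and \ref{lem:delta} (i), we obtain in the limit $3-t\le(s-3)/3$. This contradicts \eqref{eq:mean}.

Hence there is a tessellation in which the cutting sequence eventually alternates. Let $e,e'$ be consecutive edges in the alternating part, with involutions $\iota,\iota'$, and put $g:=\iota'\iota$. The edges crossed from then on are $e,e',ge,ge',g^2e,\dots$. As a product of two distinct half-turns, $g$ is hyperbolic, and its attracting fixed point is $\xi$. Let $A$ be its axis and $\xi'$ the other endpoint of $A$. The function $h_A$ is $g$-invariant, and
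\[
\frac{h_G(c)}{h_A(c)}=\frac{|c-\xi'|}{|\xi-\xi'|}\to1\qquad\text{as }c\to\xi.
\]
Thus $k^+(\xi)$ and $k^-(\xi)$ are the suprema of $h_A$ over the cusps on the two sides of $A$. The half-turn $\iota$ preserves $A$ and exchanges its sides. We conclude that $k^+(\xi)=k^-(\xi)\le t<3$.
\end{proof}

\section{Uncountable subsets of $E(s,t)$}\label{sec:construction}

In this section we prove a partial converse of Proposition \ref{prop:rigid}.

\begin{proposition}\label{prop:construct}
Let $\sqrt5\le t<3<s$. Suppose that every $T=(x,y,z)\in\cM$ with $L_z>t$ satisfies
\begin{equation}\label{eq:options}
\de_T\le s-3\qquad\text{or}\qquad 3-t\le\de_T\le3(s-3).
\end{equation}
Then $E(s,t)$ is uncountable, and $\dim_HE(s',t')>0$ for all $s'>s$ and $t'>t$.
\end{proposition}

We will concatenate long powers of Markov periods in Farey order. Farey sequences are also used by Moreira and Villamil \cite{MV} to study subhorseshoes near $3$. Here we have to keep track of the even and odd positions separately.

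The \emph{value} of a sequence of partial quotients $(d_i)$ at position $n$ is
\[
[d_n;d_{n+1},\dots]+[0;d_{n-1},d_{n-2},\dots].
\]
Let $a:=22$ and $b:=11$. We order infinite words in $a,b$ lexicographically with $a\prec b$, and write $\rev P$ for the reversal of $P$. The function $f(P):=[0;1,1,P]$ is increasing. A \emph{cut} $(P,F)$ of type $ab$ or $ba$ of a two-sided word is a decomposition of it as $\rev P\,ab\,F$ or $\rev P\,ba\,F$. The value of a cut is the value at the digit $2$ next to its middle. Since $[0;2,P]+[0;1,1,P]=1$, this value is
\begin{equation}\label{eq:cut}
3+f(F)-f(P)\ \text{ for type }ab,\qquad 3-f(F)+f(P)\ \text{ for type }ba.
\end{equation}
Observe that
\begin{equation}\label{eq:numbers}
[0;P]\in[0.414,0.420]\ \text{ if }P=a\cdots,\qquad [0;P]\in[0.585,0.619]\ \text{ if }P=b\cdots.
\end{equation}
Consequently every digit $1$ has value less than $2.62$, and every digit $2$ which does not belong to a cut in this way has value less than $2.84$.

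Consider the substitutions
\[
U:\ a\mapsto ab,\ b\mapsto b,\qquad V:\ a\mapsto a,\ b\mapsto ab,
\]
and let $W$ range over their finite compositions. We use the following classical facts (see \cite{Cohn,Bombieri,CF}). Associate to a word the product of the matrices $\left(\begin{smallmatrix}d&1\\1&0\end{smallmatrix}\right)$ over its digits $d$. The traces of $W(a)$, $W(b)$ and $W(ab)$, divided by $3$, are the entries of a Markov triple $T(W)=(x,y,z)$, with $z$ coming from $W(ab)$. We have $T(\mathrm{id})=(1,2,5)$, and $T(WU),T(WV)$ are the children of $T(W)$. The largest value of the two-sided periodic word with period $W(ab)$ is $L_z$.

Let $V':a\mapsto a,\ b\mapsto ba$. On two-sided words $V'$ agrees with $V$ up to a shift. Put
\[
\wt U(P):=b\,U(P),\qquad \wt V(P):=a\,V'(P).
\]
For $W=S_1\cdots S_n$ with $S_i\in\{U,V\}$, let $\wt W:=\wt S_1\cdots\wt S_n$ and $f_W:=f\circ\wt W$. Since $U$ and $V'$ preserve first letters, $\wt W$ is increasing, and there is a finite word $\theta$ such that
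\begin{equation}\label{eq:theta}
\wt W(a\cdots)=\theta a\cdots,\qquad \wt W(b\cdots)=\theta b\cdots.
\end{equation}
Our building blocks are the images of the two-sided words
\[
\omega_0:=\cdots aaa\,bbb\cdots,\qquad \omega_1:=\cdots aaa\,ba\,bbb\cdots.
\]

\begin{lemma}\label{lem:cuts}
Let $S\in\{U,V\}$. Each cut $(P,F)$ of a two-sided word $\omega$ gives a cut $(\wt SP,\wt SF)$ of $S(\omega)$ of the same type. Every other cut of $S(\omega)$, called a \emph{new} cut, has the form $(b\cdots,a\cdots)$ if its type is $ab$, and the form $(a\cdots,b\cdots)$ if its type is $ba$. If $\omega\in\{\omega_0,\omega_1\}$, then each new cut $(P,F)$ of type $ba$ satisfies $P\preceq(ab)^\f$ and $F\succeq(ba)^\f$.
\end{lemma}

\begin{proof}
The cuts of $U(\omega)$ come from the decompositions $\omega=\rev PaF$. Each gives the cut $(\wt UP,UF)$ of type $ab$ and the cut $(UP,\wt UF)$ of type $ba$. The first two assertions follow because $U(bR)=\wt UR$ and $U(a\cdots)=a\cdots$. A new cut of type $ba$ arises when $P$ begins with $a$. In $\omega_0$ and $\omega_1$ this forces $P=a^\f$, and then $UP=(ab)^\f$ and $\wt UF\succeq\wt U(a^\f)=(ba)^\f$.

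Similarly, the cuts of $V(\omega)$ come from the decompositions $\omega=\rev PbF$. They are $(V'P,\wt VF)$ of type $ab$ and $(\wt VP,V'F)$ of type $ba$, and we have $V'(aR)=\wt VR$ and $V'(b\cdots)=b\cdots$. For $\omega_0$ and $\omega_1$, a new cut of type $ba$ has $F=b^\f$. Then $V'F=(ba)^\f$ and $\wt VP\preceq(ab)^\f$.
\end{proof}

Define
\[
I_W:=[f_W(a^\f),f_W(b^\f)],\qquad c_W:=f_W((ba)^\f)-f_W((ab)^\f).
\]
The interval $I_W$ is made up of two \emph{side intervals} $[f_W(a^\f),f_W(ab^\f)]$ and $[f_W(ba^\f),f_W(b^\f)]$ and a gap between them, whose length we denote by $\gamma_W$. The side intervals contain $I_{WV}$ and $I_{WU}$, respectively. Moreover,
\begin{equation}\label{eq:split}
\gamma_W\le c_W,\qquad |I_W|=|I_{WU}|+|I_{WV}|+c_W.
\end{equation}

\begin{lemma}\label{lem:intervals}
Let $T(W)=(x,y,z)$. Each side interval of $I_W$ has length at most $\gamma_W/3$. Furthermore, $c_W=3-L_z$ and $|I_W|=\de_{T(W)}$.
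\end{lemma}

\begin{proof}
With $\theta$ as in \eqref{eq:theta}, the number $f(\theta P)$ is the image of $v=[0;P]$ under a map $v\mapsto(p+p'v)/(q+q'v)$ with $0\le q'\le q$. On $[0.414,0.619]$ the derivative of this map varies by a factor at most $(1.619/1.414)^2<1.32$. By \eqref{eq:numbers}, the ratio of a side interval to the gap is therefore less than $1.32\cdot0.034/0.165<1/3$. It follows that
\begin{equation}\label{eq:ancestor}
\gamma_{W'}\ge|I_W|\ge c_W\qquad\text{whenever $W'$ is a proper prefix of $W$}.
\end{equation}

By Lemma \ref{lem:cuts}, a cut of $W(\omega)$ either comes from a cut of $\omega$, or comes from a new cut of $S(W''\omega)$ for some factorization $W=W'SW''$. In the second case, \eqref{eq:cut} shows that
\begin{equation}\label{eq:new}
\text{its value is at most }3-\gamma_{W'}.
\end{equation}
Take for $\omega$ the periodic word with period $ab$. Its own cuts give the value $3-c_W$, which exceeds $2.84$ because $c_W\le|I_{\mathrm{id}}|<0.04$. By \eqref{eq:ancestor} and \eqref{eq:new} no value is larger. Hence $3-c_W=L_z$.

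By \eqref{eq:split} and Lemma \ref{lem:delta} (ii), the positive functions $W\mapsto|I_W|$ and $W\mapsto\de_{T(W)}$ satisfy the same recursion, and $\sum_Wc_W<\f$. Both functions are at most $2c_W$, so their sums over all $W$ of length $n$ tend to $0$. Iterating the recursion shows that both are equal to $\sum_{W''}c_{WW''}$.
\end{proof}

\begin{remark}
The proof expresses $\de_{T(W)}$ as the sum of $3-L_z$ over $T(W)$ and its descendants. This is a form of McShane's identity \cite{McShane}; compare \cite{GL}.
\end{remark}

Call a position in a word in $a,b$ \emph{odd} if it is the first digit of a letter, and \emph{even} otherwise. Cuts of type $ab$ are evaluated at even positions, and cuts of type $ba$ at odd positions.

\begin{lemma}\label{lem:values}
Let $T=T(W)=(x,y,z)$.
\begin{enumerate}[{\rm(i)}]
\item The values of $W(\omega_0)$ are at most $3+\de_T$ at even positions, and at most $L_y$ at odd positions.
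\item The values of $W(\omega_1)$ are at most $3+\de_T/3$ at even positions, and at most $\max\{L_y,3-\de_T\}$ at odd positions.
\end{enumerate}
\end{lemma}

\begin{proof}
The only cut of $\omega_0$ is $(a^\f,b^\f)$, of type $ab$. It gives the value $3+|I_W|=3+\de_T$. The word $\omega_1$ has the cut $(a^\f,b^\f)$ of type $ba$, which gives $3-\de_T$. Its other cuts are $(a^\f,ab^\f)$ and $(ba^\f,b^\f)$, of type $ab$. They give $3$ plus the length of a side interval, which is at most $3+\de_T/3$.

Next consider a cut which comes from a new cut, with $W=W'SW''$. If its type is $ab$, its value is less than $3$ by \eqref{eq:new}. Suppose that its type is $ba$. Let $W^-$ be $W$ with its last factor removed, so that $c_{W^-}=3-L_y$. If $W'$ is a proper prefix of $W^-$, the value is at most $L_y$ by \eqref{eq:ancestor} and \eqref{eq:new}. If $W'=W^-$, the same bound follows from the last assertion of Lemma \ref{lem:cuts}.

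All remaining values are less than $2.84$. This suffices if $W\ne\mathrm{id}$, for then $L_y\ge L_5>2.97$. Let $W=\mathrm{id}$, so that $L_y=\sqrt8>2.62$. A remaining digit $2$ at an odd position is preceded only by $2$'s. Its value is $2+[0;a^\f]+[0;2,F]$ for some word $F$ in $a,b$, and this is at most $2+2(\sqrt2-1)=\sqrt8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construct}]
We define a block of digits $B_N$ of even length for each $N\ge1$, together with finitely many two-sided \emph{model} sequences. The values of each model will be at most $s$ at even positions and at most $t$ at odd positions.

\emph{Case I:} $t<\sqrt8$. Then \eqref{eq:options} holds for $T=(1,1,2)$, where $\de_T=\sqrt5-2$. Under the first alternative, let $B_N:=1^{2N+1}2$, with model $\cdots11\,2\,11\cdots$. The $2$ is at an even position and has value $1+\sqrt5=3+\de_T$. Under the second alternative, let $B_N:=1^{2N+1}222$, with model $\cdots11\,222\,11\cdots$. The outer $2$'s are at even positions and have value less than $3.04<3+\de_T/3$. The middle $2$ has value $5-\sqrt5=3-\de_T$. In both models every $1$ has value less than $3$. A $1$ at an odd position is separated from the nearest $2$ by an even number of $1$'s, so its value is less than $\sqrt5\le t$.

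\emph{Case II:} $t\ge\sqrt8$. Start with the list of words $(a,b)$. Whenever two neighbours in the list are $W(a),W(b)$, and $T(W)=(x,y,z)$ has $L_z\le t$, insert $W(ab)$ between them. The two new pairs of neighbours correspond to $WV$ and $WU$. Since $t<3$, the process ends with a list $w_0=a,w_1,\dots,w_n=b$. Here $(w_{i-1},w_i)=(W_i(a),W_i(b))$, and $T(W_i)$ satisfies $L_y\le t<L_z$.

If $T(W_i)$ satisfies the first alternative in \eqref{eq:options}, let $u_i$ be empty and take $W_i(\omega_0)$ as a model. Otherwise let $u_i:=w_iw_{i-1}$ and take $W_i(\omega_1)$. These models have the required property by Lemma \ref{lem:values}. As further models take their reversals, each digit keeping its parity, and the two constant sequences, whose values are $\sqrt5$ and $\sqrt8$. Now set
\[
C_N:=w_0^Nu_1w_1^N\cdots u_nw_n^N,\qquad B_N:=C_N\,1\,\rev{C_N}\,2.
\]
The single digit $1$ ensures that each digit of $C_N$ has the same parity as its mirror image in $\rev{C_N}$.

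In either case, consider $\xi=[0;B_{N_1}B_{N_2}\cdots]$. Wherever the $N_j$ are at least $N$, any $N$ consecutive digits of $\xi$ occur, with the same parities, in one of the models. The value of $\xi$ at position $i$ equals $1/(q^2|\xi-p/q|)$ for the convergent $p/q$ of index $i-1$, and this convergent exceeds $\xi$ exactly when $i$ is even. By Legendre's theorem, fractions other than convergents contribute at most $2$. It follows that $\xi\in E(s,t)$ whenever $N_j\to\f$. No block $B_N$ is a prefix of another, so we get uncountably many $\xi$.

Finally, let $s'>s$ and $t'>t$. If $N$ is large enough, then every choice of $N_j\in\{N,N+1\}$ gives a point of $E(s',t')$. These points form a self-conformal Cantor set, which has positive Hausdorff dimension.
\end{proof}

\section{The spacing of the numbers $\de_T$}\label{sec:distribution}

We need Furstenberg's theorem \cite{Furstenberg}: if $\vartheta$ is irrational, then the numbers $2^i3^j\vartheta$ with $i,j\ge0$ are dense modulo $1$.

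\begin{lemma}\label{lem:dense}
Let $0<c<1$. For all sufficiently small $\ep>0$ there is $T\in\cM$ such that
\[
c\ep<\de_T<(1+\ka_T)\de_T\le\ep.
\]
In particular, $\Delta(t)/(3-t)\to1$ as $t\nearrow3$.
\end{lemma}

\begin{proof}
Let $J\ge2$ and $N$ be coprime. By the Euclidean algorithm there is $W$ such that $W(ab)$ has $J$ letters $a$ and $N$ letters $b$, and $W$ begins with $U^{\lfloor N/J\rfloor}$. Write $T=T(W)=(x,y,z)$, and let $N\to\f$ with $J$ fixed. Since $J\ge2$, the composition $W$ contains a factor $V$. So both $W(a)$ and $W(b)$ contain $ab^{\lfloor N/J\rfloor}$, and $x\to\f$. By Lemma \ref{lem:delta} (i) we get $\ka_T\to0$ and $z^2\de_T\to2/3$.

Let $\varphi:=(1+\sqrt5)/2$. The matrix of $b^n$ is $\varphi^{2n}(\Pi+o(1))$, where $\Pi$ is the orthogonal projection onto the line through $(\varphi,1)$. The word $W(ab)$ is a product of $J$ blocks $ab^n$ with $n\ge\lfloor N/J\rfloor$. Therefore
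\[
3z\sim\varphi^{2N}\Big(\operatorname{tr}\big(\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)\Pi\big)\Big)^J=\varphi^{2N}\Big(\frac{3\varphi^3}{\sqrt5}\Big)^J.
\]
Now take $J=2^i3^j\ge2$ and $N=6n+1$, which are always coprime. As $n\to\f$,
\begin{equation}\label{eq:logdelta}
\log\de_T=C-24(n+J\vartheta)\log\varphi+o(1),\qquad \vartheta:=\frac{\log(3\varphi^3/\sqrt5)}{12\log\varphi},
\end{equation}
where $C$ is an absolute constant. The number $\vartheta$ is irrational, because no positive power of $9/5$ is an algebraic unit. Given $\eta>0$, Furstenberg's theorem provides finitely many such $J$ for which the numbers $J\vartheta$ are $\eta$-dense modulo $1$. If $\eta$ is small in terms of $c$, then by \eqref{eq:logdelta} the middle third of $(\log c\ep,\log\ep)$ contains one of the corresponding numbers $\log\de_T$ for every small $\ep$. Since $\ka_T\to0$, the lemma follows.
\end{proof}

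\begin{proposition}\label{prop:density}
Let $H:=\{\log(3-t): t\in[\sqrt5,3)\text{ is not regular}\}$. The Lebesgue measure of $H\cap[u-1,u]$ tends to $0$ as $u\to-\f$.
\end{proposition}

\begin{proof}
If $L_z>t$, then $\de_T<\frac32(3-t)$ by Lemma \ref{lem:delta} (i). So by Lemma \ref{lem:dense}, condition (b) of Definition \ref{def:regular} holds for all $t$ near $3$, and only (a) can fail. Hence, for $u$ sufficiently negative, $H\cap[u-1,u]$ is covered by the intervals
\begin{equation}\label{eq:cover}
\big[\log\de_T,\ \log\de_T+\min\{\ka_T,\eta(u)\}\big]\qquad\text{with }\log\de_T\in[u-2,u].
\end{equation}
Here $\eta(u)$ is the supremum of $\log((3-t)/\Delta(t))$ over $0<3-t\le e^u$. It tends to $0$ by Lemma \ref{lem:dense}.

Divide $\cM$ into \emph{chains} by repeatedly passing to the child $(x,z,3xz-y)$. Along a chain $x$ is constant, and $z$ at least doubles at each step. By Lemma \ref{lem:delta} (i), each chain contributes at most $C'$ intervals to \eqref{eq:cover}, for an absolute constant $C'$. The total length of the intervals is therefore at most
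\begin{equation}\label{eq:total}
C'\sum_{\text{chains}}\min\{x^{-2},\eta(u)\}.
\end{equation}
A chain starts either at $(1,1,2)$, or at the child $(y,z,3yz-x)$ of a triple $(x,y,z)$ with $z\ge5$. In the latter case its constant entry is $y$, and $y^{-2}<3/z$ because $z<3xy$. The children of such a triple have largest entries at least $2z$ and $5z$, so $\sum_{T\in\cM}1/z<\f$. Thus $\sum_{\text{chains}}x^{-2}<\f$, and \eqref{eq:total} tends to $0$ by dominated convergence.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main:exact}]
Let $t$ be regular, and let $T$ be as in Definition \ref{def:regular} (a). For $3\le s<3+\Delta(t)$ we have
\[
\de_T+\ka_T(s-3)<(1+\ka_T)\de_T\le3-t.
\]
So (i) follows from Proposition \ref{prop:rigid}.

For (ii), put $s:=3+\Delta(t)$, and take any $T\in\cM$ with $L_z>t$. If $\de_T<3-t$, then $\de_T\le\Delta(t)=s-3$. Otherwise $3-t\le\de_T\le3(s-3)$ by Definition \ref{def:regular} (b). Hence Proposition \ref{prop:construct} applies. By (i), all but countably many points of $E(s,t)$ have $k^+(\xi)=s$.

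Finally, by Proposition \ref{prop:density} the non-regular $t$ with $3-t\in[e^{u-1},e^u]$ form a set of measure $o(e^u)$. Summing over $u=\log\ep,\ \log\ep-1,\dots$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:asymptotic}]
Let $t=3-\ep$. If $L_z>t$, then $\de_T<\frac32\ep$ by Lemma \ref{lem:delta} (i). So \eqref{eq:options} holds with $s=3+\ep$, and Proposition \ref{prop:construct} gives (i). For (ii), the triple provided by Lemma \ref{lem:dense} satisfies \eqref{eq:barrier} with $s=3+c\ep$, so Proposition \ref{prop:rigid} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:tau}]
We have $\{\xi:k_\tau(\xi)\le s\}=E(s,s/\tau)$. For $0<c\le1$ put $\ep:=3(\tau-1)/(\tau+c)$, so that $3+c\ep=\tau(3-\ep)$. By Theorem \ref{main:asymptotic}, for each $c<1$ and all $\tau$ close enough to $1$,
\[
\frac{3c}{\tau+c}\le\frac{\mu(\tau)-3}{\tau-1}\le\frac3{\tau+1}.
\]
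Letting $\tau\searrow1$ and then $c\nearrow1$ proves the first statement.

Now let $t$ be regular and $\tau t=3+\Delta(t)$. By Theorem \ref{main:exact} (i), the inequality $k_\tau(\xi)<\tau t$ holds exactly when $k(\xi)<t$, and then $k_\tau(\xi)=\tau k(\xi)$. Together with Theorems \ref{th:Markov} and \ref{main:exact} (ii), this proves the second statement.
\end{proof}

\begin{example}\label{ex:first}
By Lemma \ref{lem:delta} (ii), $\de_T$ decreases from a triple to its children, and $\de_T>3-L_z$. Also $\de_{(1,13,34)}=0.00067\ldots$ and $\de_{(5,13,194)}<0.0001$. With \eqref{eq:delta} it follows that the intervals below consist of regular points, and that $\sigma(t)=3+\de_T$ on them.
\[
\begin{array}{c|c|c|c}
T&(1+\ka_T)\de_T&t&\sigma(t)\\ \hline
(1,1,2)&0.3064\ldots&[\sqrt5,\ 2.693]&3.23606\ldots\\
(1,2,5)&0.0380\ldots&[\sqrt8,\ 2.961]&3.03224\ldots\\
(1,5,13)&0.00535\ldots&[\sqrt{221}/5,\ 2.994]&3.00464\ldots\\
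(2,5,29)&0.00084\ldots&[\sqrt{1517}/13,\ 2.9991]&3.00082\ldots
\end{array}
\]
For instance, if $k^-(\xi)\le2.961$, then either $\xi$ is equivalent to $(1+\sqrt5)/2$ or to $\sqrt2$, or else
\[
k^+(\xi)\ge\frac{1+\sqrt5}2+\sqrt2,
\]
and equality holds for uncountably many such $\xi$.

On the other hand, a number with period $2,2,2,1$, placed with the appropriate parity, has $k^-=\sqrt{480}/8=2.738\ldots$ and $k^+=\sqrt{480}/7=3.129\ldots$. For $t=\sqrt{480}/8$ we have $3+\Delta(t)=1+\sqrt5>k^+$. So the conclusion of Theorem \ref{main:exact} (i) fails at this non-regular $t$.
\end{example}

\end{document}
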